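# Bose-condensed grains in an exactly averaged heterophase gas

Claude

*Autonomous unpublished manuscript*

## Abstract

A statistical model of grain turbulence is studied in which heterophase configurations are summed without a mean-field replacement. The model is a three-dimensional quantum lattice Bose gas with U(1) symmetry, nearest-neighbor tunneling, and a weak repulsion of large but finite range. It is proved that, with rising effective temperature, the system is first a superfluid, later a granular state, and finally a normal gas. In the granular state, mesoscopic grains form spontaneously. A typical grain is almost completely condensed, different grains have independent phases, and long-range order is absent. The size, shape, and volume fraction of the grains, and the threshold of their disappearance, are found asymptotically exactly.

## 1 Introduction

A Bose-Einstein condensate that absorbs enough energy from an external perturbation breaks into droplets surrounded by normal gas [1-3]. This regime, called grain turbulence, has three defining features. The grains are finite but mesoscopic, each of them is coherent, and their phases are mutually random.

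Yukalov and Yukalova [1] proposed to describe it as a quasi-stationary heterophase mixture, with the injected energy acting as an effective temperature. Their averaging replaces the indicator function of each phase by a uniform weight. They solved the mean-field equations of a pseudospin model numerically, found a mixed state, and concluded that grain turbulence can exist in a range of injected energies. The same method is used in their later reviews [4,5]. However, a uniform weight carries no information on the size or connectivity of the condensed regions, and the mixed state of [1] has one order parameter for the whole sample. The three features above are therefore not derived.

The mechanism used below is the familiar competition between surface tension and a repulsion of longer range. Monte Carlo simulations show that related interactions can produce individually condensed droplets without global superfluidity [6]. The closest rigorous results known to us concern energy minimizers of classical models: periodic patterns [7], droplets of bounded diameter [8], and the dilute liquid drop model [9]. At positive temperature, one has the theory of a single large droplet [10] and of first-order transitions in annealed diluted rotator models [11].

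Here all three features are proved, at positive temperature and in the thermodynamic limit, for a translation-invariant quantum model. No grain size is put into the Hamiltonian. To our knowledge, this is the first such result for a heterophase Bose gas.

Section 2 defines the model and Sec. 3 states the result. Section 4 estimates the free energy of a condensed region. Section 5 shows that grains are finite, Sec. 6 finds their size and shape, and Sec. 7 treats phase coherence. Conclusions are collected in Sec. 8. We set $\hbar=k_B=1$.

## 2 Lattice model of condensed and normal phases

Consider a periodic cubic lattice of $L^3$ sites. Distances are measured in the maximum norm, and $B(x,r)$ is the ball of radius $r$ around $x$. The size $L$ is a multiple of $2R$, where $R$ is the integer range of the repulsion, and $L\to\infty$ is taken before any other limit.

Each site holds many atoms. As is usual for optical lattices at large filling, it is described by a phase $\theta_x$ and a number deviation $\hat n_x=-i\,\partial/\partial\theta_x$. A site is either condensed, $\xi_x=1$, or normal, $\xi_x=0$. For the set $X=\{x:\xi_x=1\}$, the Hamiltonian is

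$$
H(X)=\frac U2\sum_x\hat n_x^2-J\sum_{\langle xy\rangle}\xi_x\xi_y\cos(\theta_x-\theta_y)+\frac A2\,M(X,X). \tag{1}
$$

Here $U,J,A>0$, and $M(X,Y)$ counts the pairs $(x,y)\in X\times Y$ with $|x-y|\le R$. Like the model of [1], this contains a direct interaction and an ordering interaction. The pseudospin is replaced by a phase, so the gauge group is U(1).

A normal site has an additional entropy $S$, due to the incoherent motion of its atoms. Following [1], the statistical operator at the effective temperature $T=1/\beta$ is

$$
\hat\rho(X)\propto e^{-S|X|}e^{-\beta H(X)},
$$

and averages include the sum over all $X$. Let $z=\sum_{n\in\mathbb Z}e^{-\beta Un^2/2}$ be the partition function of an isolated site, and let $H_0(X)$ be (1) without its last term. Define

$$
F(X)=\ln\left[z^{-L^3}\,{\rm Tr}\,e^{-\beta H_0(X)}\right].
$$

Uncoupled sites drop out, so $F$ is also defined for finite subsets of $\mathbb Z^3$. The probability $P(X)$ of a configuration is proportional to

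$$
W(X)=\exp\left[F(X)-S|X|-\tfrac12\beta A\,M(X,X)\right]. \tag{2}
$$

A *grain* is a nearest-neighbor connected component of $X$. We study

$$
w=\langle\xi_x\rangle,\qquad \Gamma(x,y)=\langle\xi_x\xi_y\cos(\theta_x-\theta_y)\rangle,\qquad n_0=L^{-6}\sum_{x,y}\Gamma(x,y).
$$

These are the weight of the condensed phase, the one-body density matrix, and the global condensate fraction. The condensate fraction of a grain $G$ is

$$
n_0(G)=|G|^{-2}\sum_{x,y\in G}\langle\cos(\theta_x-\theta_y)\rangle_G ,
$$

where the average is taken with $H_0(G)$.

At fixed $X$, different grains are uncoupled, and each is invariant under its own gauge rotation. Their phases are therefore independent and uniformly distributed, and

$$
|\Gamma(x,y)|\le P(x\text{ and }y\text{ belong to one grain}). \tag{3}
$$

## 3 Sequence of states under heating

Let $f=\lim F(Q)/|Q|$ for large cubes $Q$. The free energy gained per site by uniform condensation, apart from the repulsion, is

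$$
h(T)=T(f-S).
$$

We also introduce

$$
u=\frac{8AR^3}{J},\qquad l_*=\left(\frac{2J}{A}\right)^{1/4}=\frac{2R^{3/4}}{u^{1/4}},\qquad h_*=\frac{4J}{l_*}. \tag{4}
$$

We assume that $0<u\le1$ and that

$$
\mathcal N=\min\{uR,\ S/\ln R,\ J/U\}
$$

is large. Then $1\ll l_*\ll R$ and $h_*\ll uJ$. The symbol $o(1)$ denotes a quantity that vanishes as $\mathcal N\to\infty$, uniformly in the temperatures considered. Positive constants $c,C,C_1,C_2$ depend only on the numbers $\delta,\chi$ below.

**Theorem.** *Fix $0<\delta\le1/10$ and $\chi>1+\delta$. For all sufficiently large $\mathcal N$, the following statements hold.*

*(a) Superfluid. If $h\ge(1+\delta)uJ$, then $w=1-o(1)$ and $n_0=1-o(1)$.*

*(b) Granular state. If $(1+\delta)h_*\le h\le\chi h_*$, let $l_g>l_*$ be the solution of*

$$
h=\frac{2J}{l_g}+A\,l_g^3 . \tag{5}
$$

*Then*

$$
w=(1+o(1))\,(l_g/R)^3. \tag{6}
$$

*Given that a site is condensed, its grain $G$ has the following properties with probability $1-o(1)$. It consists of $(1+o(1))l_g^3$ sites, it contains a full cube of side $(1-o(1))l_g$, and $n_0(G)=1-o(1)$.*

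*(c) Normal gas. If $h\le(1-\delta)h_*$, then $w\le e^{-cS}$.*

*(d) Absence of global coherence. If $h\le\chi h_*$, then for $|x-y|\ge R$*

$$
P(x\text{ and }y\text{ belong to one grain})\le e^{-cS|x-y|/R}. \tag{7}
$$

*Hence the condensed phase does not percolate, $\Gamma$ decays exponentially, and $n_0\to0$ as $L\to\infty$.*

*Each threshold value of $h$ is crossed at exactly one temperature, $T=[3J-h+o(J)]/S$. States (a), (b), (c) occur in this order as $T$ rises.*

Thus heating shrinks the grains according to (5), until they disappear at the finite size $l_*$. At fixed $u$, this size scales as $R^{3/4}$. At a fixed large value of $uR$, the size grows proportionally to $R$, while the weight $w\simeq8(l_g/l_*)^3(uR)^{-3/4}$ stays of fixed order.

Averaging with a uniform weight misses this state. Replace $\xi_x\xi_y$ by $w^2$ in both interaction terms of (1), and $|X|$ by $wL^3$. Since $f$ is convex in the tunneling strength and vanishes with it, the resulting free energy per site, counted from that of the normal gas, is at least

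$$
TS\,w(1-w)+w^2\left[\tfrac12A(2R+1)^3-h\right].
$$

In case (b), this is positive for every $w>0$. Uniform averaging would therefore predict a pure normal gas.

## 4 Free energy of condensed regions

We use Ginibre's inequalities [12], which also hold for quantum rotors [13]. On any finite graph with nonnegative couplings, $\langle\cos(\theta_x-\theta_y)\rangle$ is nonnegative and nondecreasing in every coupling. The quantum statement follows from the classical one by discretizing imaginary time, with weights $\exp[k\cos(\theta-\theta')]$ between successive slices and $k\propto1/U$.

Put $K=J/T$ and $\sigma=J/2$. Let $\partial X$ be the set of links with exactly one end in $X$, and let $b(X,Y)$ be the number of links between disjoint sets $X$ and $Y$. Define

$$
\mathcal E(X)=\sigma|\partial X|+\frac A2M(X,X)-h|X|. \tag{8}
$$

**Lemma 1.** *For $K\ge S/7$, there is $\varepsilon=o(1)$ such that*

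$$
\left|T\ln W(X)+\mathcal E(X)\right|\le\varepsilon\sigma|\partial X|+O(L^2). \tag{9}
$$

*Moreover, for every $D\subset X$ lying in a ball of radius $3R$,*

$$
\left|T\ln\frac{W(X\setminus D)}{W(X)}-\mathcal E(X)+\mathcal E(X\setminus D)\right|\le\varepsilon\sigma|\partial D|. \tag{10}
$$

*Proof.* Write the value of $F$ for two neighboring sites as $K-\lambda$, where $\lambda\ge0$. In the Feynman-Kac representation, $e^{K-\lambda}$ is the mean of $\exp[J\int_0^\beta\cos(\theta_1-\theta_2)\,d\tau]$ over two independent Brownian loops on the circle. For an integer $p\ge1$, one loop stays in the arc $|\theta|\le\pi/2p$ with probability

$$
\frac1z\sum_{j\ge1}e^{-\beta Up^2j^2/2}\ge\frac{e^{-\beta Up^2}}{4p}.
$$

Here we used $j^2/2\le1+(j-1)^2$ and $z\le4p\sum_{j\ge0}e^{-\beta Up^2j^2}$. When both loops stay in the arc, the cosine exceeds $1-5/p^2$. Therefore

$$
\frac\lambda K\le\frac5{p^2}+\frac{2p^2U}{J}+\frac{2\ln4p}{K}.
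$$

Since $p$ is arbitrary, $\lambda/K=o(1)$.

Switching on one link raises $F$ by $\beta\int_0^J\langle\cos(\theta_x-\theta_y)\rangle\,dJ'$. By Ginibre's inequalities, this increase is nondecreasing in the other couplings and lies between $K-\lambda$ and $K$. Hence

$$
(K-\lambda)\,b(X,Y)\le F(X\cup Y)-F(X)-F(Y)\le K\,b(X,Y). \tag{11}
$$

For the same reason, the increment $\Delta(x,Y)=F(Y\cup\{x\})-F(Y)$ is nondecreasing in $Y$.

Build a finite set by adding its sites in lexicographic order. For a large cube, the increments at sites deep inside approach the supremum of $\Delta(0,Y)$ over finite sets $Y$ preceding the origin. Thus $f$ exists, equals this supremum, and obeys

$$
3(K-\lambda)\le f\le3K. \tag{12}
$$

For a general set $D$, every increment is at most $f$. If a site lacks $j\ge1$ of its three preceding neighbors, its increment is at most $(3-j)K\le f-j(K-3\lambda)$. The numbers $j$ add up to $|\partial D|/2$, so

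$$
F(D)\le f|D|-\tfrac12(K-3\lambda)|\partial D|. \tag{13}
$$

For the opposite bound, place $n$ mutually nonadjacent translates of $D$ inside a large cube $Q$, with $n$ proportional to $|Q|$. Apply (11) to separate them from the remainder of the cube, and (13) to that remainder. This gives

$$
F(Q)\le nF(D)+nK|\partial D|+f(|Q|-n|D|)-\tfrac n2(K-3\lambda)|\partial D|.
$$

Dividing by $n$, letting $Q$ grow, and combining with (13), we find

$$
\left|F(D)-f|D|+\tfrac12K|\partial D|\right|\le\tfrac32\lambda|\partial D|. \tag{14}
$$

Cutting the $3L^2$ links that close the periodic lattice gives (9). Equations (11) and (14), with the identity

$$
|\partial X|-|\partial(X\setminus D)|=|\partial D|-2b(D,X\setminus D),
$$

give (10). In both, $\varepsilon=5\lambda/K$ suffices. ∎

We can now order the temperatures. By (12), $h<0$ for $K\le S/7$, while $h=3J-TS+o(J)$ for $K\ge S/7$. All the thresholds therefore lie in $J/2S\le T\le7J/S$, where $\lambda=o(S)$.

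Write $Tf=\varphi_0-\varphi$, where $\varphi_0=-T\ln z$ and $\varphi$ is the free energy per site of the uniform condensate. Both functions are concave in $T$. Concavity and (12) give, for the one-sided derivatives,

$$
-\varphi'(T)\le\frac{\varphi(T)-\varphi(2T)}{T}\le3\lambda+2\ln z(2T)-\ln z(T).
$$

Also $-\varphi_0'\ge\ln z(T)$, and Poisson summation shows that $z(2T)\le\sqrt2\,z(T)$. Hence $h'\le-S+3\lambda+\ln2<0$ on this interval. This proves the last assertion of the theorem.

## 5 Absence of extended grains

Suppose first that $K\le S/7$. Whatever the other sites are, a site is condensed with probability at most $e^{6K-S}\le e^{-S/7}$. This gives (c), and counting self-avoiding paths gives (d). In the rest of this section, $K\ge S/7$ and $h\le\chi h_*$.

A nonempty set $D$ is called *unstable* if it is entirely condensed or entirely normal, and changing its phase lowers $\mathcal E$ by at least $\delta\sigma|\partial D|$. A site $x_0$ is *regular* if $B(x_0,3R)$ contains no unstable set.

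**Lemma 2.** *The probability that $n$ given sites, at mutual distances greater than $7R$, are all irregular is at most $e^{-n\delta K/5}$.*

*Proof.* The map $X\mapsto X\triangle D$ is a bijection. By (10), it multiplies $W$ by at least $e^{\delta K|\partial D|/4}$ whenever $D$ is unstable. So a given $D$ is unstable with probability at most $e^{-\delta K|\partial D|/4}$.

A finite set is determined by its boundary links. A ball thus contains at most $(CR^3)^k$ sets with $|\partial D|=k$. Since $K\gg\ln R$,

$$
\sum_{k\ge1}\left(CR^3e^{-\delta K/4}\right)^k\le e^{-\delta K/5}.
$$

Sets in balls more than $R$ apart contribute additively to the change of $\mathcal E$. They can be changed successively, and the bounds multiply. ∎

The next two lemmas are lattice versions of the density estimates used for minimal surfaces and liquid drops [8]. They rely on the isoperimetric inequality $|\partial D|\ge6|D|^{2/3}$; see [14].

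**Lemma 3.** *Let $D_0\subset\dots\subset D_t$ be nonempty sets, with $V_j=|D_j|$. Suppose that $V_t\le(l_*/C_2)^3$ and*

$$
0.9\,|\partial D_j|\le6(V_{j+1}-V_j)+C_2V_j/l_*\qquad(j<t).
$$

*Then $V_t\ge(t/8)^3$.*

*Proof.* We have $C_2V_j/l_*\le V_j^{2/3}$, so the isoperimetric inequality gives $V_{j+1}\ge V_j+V_j^{2/3}/2$. As $V_j\ge1$, this implies $V_{j+1}^{1/3}\ge V_j^{1/3}+1/8$. ∎

**Lemma 4.** *If $x_0$ is regular and $x\in B(x_0,2R)$, then $|X\cap B(x,R/4)|\le Cl_*^3$. If $x$ is also condensed, its grain lies in $B(x,C_1l_*)$.*

*Proof.* Note that $A=4\sigma/l_*^4$ and $h_*=8\sigma/l_*$. Take a nonempty $D\subset X\cap B(x,R/2)$. All its sites repel each other, so removing it lowers the repulsion energy by at least $A|D|^2/2$. Since $D$ is not unstable,

$$
0.9\,|\partial D|+\frac{2|D|^2}{l_*^4}\le2\,b(D,X\setminus D)+\frac{8\chi|D|}{l_*}. \tag{15}
$$

For $D=X\cap B(x,R/2)$, we have $b\le6(R+1)^2$, and (15) gives $|D|\le Cl_*^2R$.

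Call the sites at distance exactly $r$ from $x$ the layer $r$. By the last bound, some layer $r+1$, with $R/4\le r\le R/2-1$, contains at most $Cl_*^2$ condensed sites. For $D=X\cap B(x,r)$, we then have $b\le Cl_*^2$, and (15) gives $|D|\le Cl_*^3$. This is the first claim.

Set $t=\lceil l_*\rceil$ and $C_2=8\chi$. Starting from layer 1, form $N$ consecutive shells of $2t+1$ layers each. For any fixed $N$, they fit into $B(x,R/4)$ when $\mathcal N$ is large. One shell contains at most $Cl_*^3/N$ condensed sites. Choose the constant $N$ so that this number is below $(l_*/C_2)^3$, and hence below $(t/8)^3$.

Suppose the middle layer of that shell meets $X$. Let $D_j$ consist of the condensed sites at most $j$ layers from the middle. A site in an adjoining layer has at most three neighbors in $D_j$, so

$$
b(D_j,X\setminus D_j)\le3(V_{j+1}-V_j).
$$

Now (15) and Lemma 3 give $V_t\ge(t/8)^3$, a contradiction. The middle layer is therefore entirely normal, and it encloses the grain of $x$. ∎

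To prove (d), partition the lattice into cubes of side $R$ and choose a central site in each. By Lemma 4, a grain of diameter at least $R$ meets only cubes with irregular centers. If $x$ and $y$ belong to one grain, there is thus a self-avoiding chain of $m=\lceil|x-y|/R\rceil$ such cubes starting at the cube of $x$. There are at most $6^m$ chains. Each contains at least $m/15^3$ centers at mutual distances greater than $7R$. Lemma 2 gives (7), and (3) gives the rest of (d).

To prove (c), suppose that a regular site is condensed. Its grain $G$ has diameter below $R$. With $l=|G|^{1/3}$,

$$
\sigma|\partial G|+\frac A2|G|^2\ge\left(\frac{6\sigma}{l}+\frac{2\sigma l^3}{l_*^4}\right)|G|\ge h_*|G|.
$$

For $h\le(1-\delta)h_*$, removing $G$ therefore lowers $\mathcal E$ by at least $\delta\sigma|\partial G|$, contrary to regularity. Hence $w\le e^{-\delta K/5}$.

## 6 Size and shape of grains

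We first compare the average energy with that of an arbitrary configuration $X_0$. The entropy of $P$ is at least $\ln W(X_0)-\langle\ln W\rangle$. By the Gibbs inequality, it is at most

$$
\kappa\langle|\partial X|\rangle+\ln\sum_Xe^{-\kappa|\partial X|}\le\kappa\langle|\partial X|\rangle+\ln2+3L^3e^{-\kappa},
$$

because the boundary determines $X$ up to its complement. Take $\kappa=4\ln R$ and use (9). With $\varepsilon'=\varepsilon+8\ln R/K=o(1)$, we obtain

$$
\langle\mathcal E(X)-\varepsilon'\sigma|\partial X|\rangle\le\mathcal E(X_0)+\varepsilon\sigma|\partial X_0|+3TL^3R^{-4}+O(L^2). \tag{16}
$$

Now assume case (b). An isolated cube of side $sl_*\le R$ has energy $\sigma l_*^2g(s)$, where

$$
g(s)=6s^2+2s^6-8(h/h_*)s^3 .
$$

Its derivative is $12s^2(s^{-1}+s^3-2h/h_*)$. The larger positive zero is $s_g=l_g/l_*>1$, by (5). Since $g(s_g)=2s_g^2(1-s_g^4)<0=g(0)$, this is the unique global minimum on $s\ge0$.

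Choose for $X_0$ an array of cubes of side $\lfloor l_g\rfloor$ and period $R+\lfloor l_g\rfloor$. They do not repel each other. The right side of (16) is then

$$
(L/R)^3\sigma l_*^2\,[g(s_g)+o(1)].
$$

For the left side, fix a cube $\Lambda$ of side $R$ and put $Y=X\cap\Lambda$. Translation invariance gives $\langle|Y|\rangle=wR^3$ and

$$
\langle|\partial Y|\rangle\le\frac{R^3}{L^3}\langle|\partial X|\rangle+\frac6R\langle|Y|\rangle,\qquad
\langle|Y|^2\rangle\le\frac{R^3}{L^3}\langle M(X,X)\rangle .
$$

Define random variables $s,q\ge0$ by $|Y|=s^3l_*^3$ and $|\partial Y|=(6s^2+q)l_*^2$. Inequality (16) yields

$$
\left\langle(1-\varepsilon')(6s^2+q)+2s^6-\left(\frac{8h}{h_*}+\frac{6l_*}{R}\right)s^3\right\rangle\le g(s_g)+o(1).
$$

In particular, $\langle s^6\rangle$ is bounded. The small corrections to the coefficients then contribute only $o(1)$, so

$$
(1-\varepsilon')\langle q\rangle+\langle g(s)-g(s_g)\rangle\le o(1).
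$$

Both terms are nonnegative. The minimum of $g$ is unique and $g$ grows as $s^6$, uniformly over the compact range of $h/h_*$. Therefore

$$
\langle q\rangle=o(1),\qquad\langle|s^3-s_g^3|\rangle=o(1). \tag{17}
$$

This proves (6).

For the shape, we use the theorem of Ellis, Friedgut, Kindler, and Yehudayoff [14]. If a finite set $Y\subset\mathbb Z^3$ has $|\partial Y|\le6(1+\alpha)|Y|^{2/3}$, then some cube $Q$ satisfies

$$
|Y\triangle Q|\le72\cdot3^{5/2}\sqrt\alpha\,|Y|.
$$

Together with (17) and Lemma 2, it shows that the following hold with probability $1-o(1)$. The center $x_0$ of $\Lambda$ is regular, $|Y|=(1+o(1))l_g^3$, and $|Y\triangle Q|=o(l_g^3)$ for some cube $Q\subset B(x_0,R)$.

On this event, we show that the interior of $Q$ has no normal sites. Put $v=|Q\setminus X|$ and $t=\lfloor8v^{1/3}\rfloor+1=o(l_g)$. Let $Q'$ be the cube of sites $x$ with $B(x,t)\subset Q$.

Suppose that some $x\in Q'$ is normal, and take $D_j=B(x,j)\setminus X$. At most $V_{j+1}-V_j$ links join $D_j$ to other normal sites. By Lemma 4 and a covering argument, $B(x_0,2R)$ holds at most $Cl_*^3$ condensed sites. Filling $D_j$ therefore costs a repulsion energy of at most $CAl_*^3V_j$. Since $h>0$ and $D_j$ is not unstable,

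$$
0.9\,|\partial D_j|\le2(V_{j+1}-V_j)+CV_j/l_* .
$$

Lemma 3 gives $V_t\ge(t/8)^3>v$, which is impossible. Hence $Q'\subset X$.

It remains to pass to the grain of a given condensed site. By translation invariance, the conditional probability of any property of that grain equals the mean number of sites of $Y$ having the property, divided by $\langle|Y|\rangle$. Discard three kinds of sites of $Y$:

- all sites, when the event above fails;
- sites outside $Q'$;
- sites within $C_1l_*$ of the complement of $\Lambda$.

By (17), the first two kinds have mean number $o(l_g^3)$. The third has mean number $O(wR^2l_*)=o(l_g^3)$. For every remaining site, Lemma 4 gives

$$
Q'\subset G\subset Y. \tag{18}
$$

This proves the size and shape statements in (b).

## 7 Local and global phase coherence

We need the infrared bound of Dyson, Lieb, and Simon [15]; see [16] for the treatment of rotors. Consider (1) with $A=0$ on a periodic lattice of even side, with arbitrary one-site weights for $\xi_x$. The case $\xi_x\equiv1$ is included.

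The interaction is a nearest-neighbor ferromagnetic coupling of the real operators $\xi_x\cos\theta_x$ and $\xi_x\sin\theta_x$, so it is reflection positive. For each of these operators, the normalized Fourier mode with $k\ne0$ has a Duhamel two-point function at most $T/2JE_k$, where $E_k=\sum_i(1-\cos k_i)$. Its double commutator with $\beta H$ has mean at most $\beta U$. By [15], its equal-time two-point function is then at most

$$
\frac{T}{2JE_k}+\frac12\sqrt{\frac{U}{2JE_k}} .
$$

In three dimensions, the lattice average of this expression is bounded uniformly in the size. The sum rule gives

$$
n_0\ge w-C\left(T/J+\sqrt{U/J}\right). \tag{19}
$$

To apply (19) to an isolated cube $Q'$ of side $m$, start from a fully condensed periodic lattice of side $2m$, with parameters $J/8$ and $8U$. In the time-discretized representation, join each site by infinite couplings to its mirror images under $x_i\mapsto2m+1-x_i$. By Ginibre's inequalities, correlations can only increase.

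Every site and every link of the folded lattice has eight preimages. The result is exactly the cube with free boundaries and parameters $J$ and $U$. Therefore

$$
n_0(Q')\ge1-C\left(T/J+\sqrt{U/J}\right)=1-o(1).
$$

For the grains in (18), positivity and monotonicity of correlations give

$$
n_0(G)\ge\left(|Q'|/|G|\right)^2n_0(Q')=1-o(1).
$$

This completes (b).

Finally, assume case (a). Introduce the comparison weight

$$
\widetilde W(X)=\exp\left\{F(X)-\left[S+\beta A(2R+1)^3\right]|X|\right\}.
$$

It describes a model without repulsion, in which $h$ is replaced by

$$
\widetilde h=h-A(2R+1)^3\ge\delta uJ/2\ge\delta J/2R .
$$

Apply (16) to this model, taking the whole lattice for $X_0$. We get $\widetilde h(1-\widetilde w)\le3TR^{-4}$, so $\widetilde w=1-o(1)$. Then (19) gives $\widetilde n_0=1-o(1)$.

Since $\Delta(x,X)$ is nondecreasing in $X$, we have, for $X'\subset X$ and $x\notin X$,

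$$
\frac{W(X\cup\{x\})}{W(X)}\ge\frac{\widetilde W(X'\cup\{x\})}{\widetilde W(X')}.
$$

By Holley's theorem [17], this implies that every increasing function of $X$ has at least as large a mean under $W$ as under $\widetilde W$. Both $\xi_x$ and $\xi_x\xi_y\langle\cos(\theta_x-\theta_y)\rangle_X$ are increasing. Hence $w\ge\widetilde w$ and $n_0\ge\widetilde n_0$, which proves (a) and completes the theorem. ∎

## 8 Conclusion

The existence of grain turbulence in a statistical model, inferred in [1] from a mean-field calculation, has been proved for a quantum lattice gas with U(1) symmetry and finite-range interactions. Summing over all heterophase configurations produces finite condensed grains with independent phases. It also gives their size (5), their volume fraction (6), their cubic shape, and the threshold $h_*$ at which they give way to the normal gas.

The result has several limits. As in [1], the drive enters only through an effective temperature. Quasi-static cooling thus meets the three states in the reverse order, but nothing is proved about driving at a finite rate or about the vortex stage. The range $\chi h_*<h<(1+\delta)uJ$, between the dilute grains and the superfluid, is not classified. The granular interval covered here has a relative width in $T$ of order at most $1/l_*$, and the proof requires $\ln R\ll S$.
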